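\documentclass[twoside]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{problem*}{Problem}

\DeclareMathOperator{\homeo}{homeo}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[No generic $\mathbb{Z}^{d}$ action on the Cantor set]
{A short proof that there is no generic $\mathbb{Z}^{d}$ action on the Cantor set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hochman proved that for $d\geq2$ all isomorphism classes of continuous
$\Z^{d}$-actions on the Cantor set are meager. We give a short, self-contained
proof. Earlier proofs require a shift of finite type without computable points,
and hence a construction of aperiodic tilings. We use only the space-time
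diagrams of one Turing machine.
\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

One way to compare the kinds of dynamics available to a group is to collect its
actions on a fixed space into a Polish space, and ask how the isomorphism classes
sit inside it. At one extreme a single class is residual, so that in the sense of
category the group has just one action. At the other, every class is meager.

Automorphisms of a Lebesgue space are at the second extreme: the aperiodic classes
are dense, by the classical work of Halmos and Rohlin, but all classes are meager
(see \cite{dJ81}). Homeomorphisms of the Cantor set $K$ are at the first. Glasner
and Weiss \cite{GW01} found a dense conjugacy class in the group $\sH=\homeo(K)$,
taken with the uniform topology, and Kechris and Rosendal \cite{KR07} found a
residual one.

This note concerns the space $\sH(d)=\hom(\Z^{d},\sH)$ of actions
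$\varphi=\{\varphi^{u}\}_{u\in\Z^{d}}$ on $K$. Its topology is uniform convergence
of each $\varphi^{u}$, or equivalently of the generators
$\varphi^{e_{1}},\ldots,\varphi^{e_{d}}$. Two actions are isomorphic if an element
of $\sH$ conjugates one to the other, and the existence of a residual isomorphism
class is called the \emph{strong topological Rohlin property}. It fails in higher
dimensions:

\begin{thm}[Hochman \cite{H12}]\label{thm:main}
If $d\geq2$ then every isomorphism class in $\sH(d)$ is meager.
\end{thm}

Hochman's proof starts from the fact that an action has only countably many
symbolic factors. Using \cite{HM10}, he builds a shift of finite type (SFT) with a
sofic factor that is a union of minimal systems and has no computable points, and
he perturbs its subsystems. The simplest proof we know of is due to
Carrasco-Vargas \cite{CV26}, and applies to many other groups. It combines Doucha's
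characterization of the strong Rohlin property by density of the ``projectively
isolated'' subshifts \cite{D22} (see also \cite{DMT25}), a proof that such
subshifts have decidable language, and Myers' theorem \cite{M74} that some nonempty
$\Z^{2}$-SFT has no computable point. In both proofs a zero-one law then passes
from ``not residual'' to ``meager''.

An SFT without computable points has no finite orbits, so both proofs rest on a
construction of aperiodic tilings. Myers, for instance, begins with a much easier
example of Hanf \cite{H74}, in which only the tilings with a prescribed tile at the
origin are non-computable, and removes the origin constraint by elaborating
Robinson's hierarchical construction \cite{R71}.

Our main observation is that the origin constraint can be kept. When an action is
coded by a clopen partition of $K$, the atom labeled by the prescribed tile is a
nonempty subset of $K$, and it stays nonempty however the action is perturbed. So
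Hanf's example is enough. The SFT we use is given by three rules, and it even has a
fixed point. We also argue directly in $\sH(d)$, which makes Doucha's
characterization and the zero-one law unnecessary. Since only one generator of the
action is examined, we get slightly more than theorem \ref{thm:main}:

\begin{thm}\label{thm:generator}
Let $d\geq2$ and $S\in\sH$. The set of $\varphi\in\sH(d)$ such that
$(K,\varphi^{e_{1}})$ is a factor of $(K,S)$ is meager.
\end{thm}

Taking $S=\theta^{e_{1}}$ shows that the class of any $\theta\in\sH(d)$ is meager.

The other ideas in the proof come from earlier work. Counting symbolic factors, and
using computability to control them, is Hochman's strategy. Lemma
\ref{lem:realize} is a standard device, found in \cite{H12} and \cite[\S2]{D22}.
Proposition \ref{pro:nowhere-dense} adapts the key step of \cite[\S3]{CV26}, and is
analogous to Macintyre's theorem that generic structures omit non-recursive types
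\cite{Mac72}. Lemma \ref{lem:hanf} is a form of Hanf's theorem. We prove all of
these in full. Beyond compactness, we take for granted only that algorithms can be
run on a Turing machine, and Brouwer's theorem that a nonempty, compact, metrizable,
totally disconnected space without isolated points is homeomorphic to $K$.

In section \ref{sec:perturb} we show that a language which is unchanged by all
small perturbations of an action can be listed by an algorithm. In section
\ref{sec:STRP} we show that a dense open set of actions have a language which
cannot, and deduce the theorems. Section \ref{sec:problems} records two questions.

\section{\label{sec:perturb}Perturbations of actions}

\subsection{Colorings and the topology of $\sH(d)$}

By a \emph{system} $(Y,\tau)$ we mean a continuous $\Z^{d}$-action on a nonempty,
compact, metrizable, totally disconnected space. Factor maps are continuous,
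equivariant and onto. For a finite set $A$, the shift on $A^{\Z^{d}}$ is
$(\sigma^{u}y)_{v}=y_{u+v}$. An SFT is the set of $y\in A^{\Z^{d}}$ all of whose
shifts satisfy a given condition on finitely many coordinates.

A \emph{coloring} of $Y$ is a continuous map $c$ from $Y$ to a finite set. The
\emph{$c$-itinerary} of $y\in Y$ is $(c(\tau^{u}y))_{u\in\Z^{d}}$, and the
\emph{tile} of $y$ is
\[
t_{\tau,c}(y)=\bigl(c(y),c(\tau^{e_{1}}y),\ldots,c(\tau^{e_{d}}y)\bigr).
\]
A coloring $f$ of $K$ is constant on every set of small enough diameter, so
\begin{equation}\label{eq:local}
\text{for each }u\in\Z^{d},\text{ the map }\varphi\mapsto f\circ\varphi^{u}
\text{ is locally constant on }\sH(d).
\end{equation}
For $\varphi\in\sH(d)$ and a coloring $b$ of $K$, put
\[
U(\varphi,b)=\{\psi\in\sH(d)\,:\,t_{\psi,b}(x)=t_{\varphi,b}(x)
\text{ for all }x\in K\}.
\]
If the fibers of $b$ have diameter less than $\varepsilon$ and
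$\psi\in U(\varphi,b)$, then each $\psi^{e_{i}}$ is uniformly within $\varepsilon$
of $\varphi^{e_{i}}$. Hence any neighborhood of $\varphi$ contains $U(\varphi,b)$
for all sufficiently fine $b$. All our perturbations come from the following lemma.

\begin{lem}\label{lem:realize}
Let $\varphi\in\sH(d)$ and let $b:K\to B$ be a coloring. Suppose that a system
$(Y,\tau)$ has a coloring $c:Y\to B$ with the same set of tiles, that is,
$t_{\tau,c}(Y)=t_{\varphi,b}(K)$. Then there are $\psi\in U(\varphi,b)$ and a factor
map $\pi:(K,\psi)\to(Y,\tau)$ with $c\circ\pi=b$.
\end{lem}

\begin{proof}
For each tile $t$ that occurs, the sets $t_{\varphi,b}^{-1}(t)$ and
$t_{\tau,c}^{-1}(t)\times K$ are clopen in $K$ and $Y\times K$ respectively, and by
Brouwer's theorem they are homeomorphic. Piece these homeomorphisms together into a
homeomorphism $h:K\to Y\times K$. Let $\pi$ be its first coordinate, and let
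$\psi^{u}=h^{-1}(\tau^{u}\times\mathrm{id})h$. Then $\pi$ is a factor map and
$t_{\tau,c}\circ\pi=t_{\varphi,b}$. The first entry of this identity says
$c\circ\pi=b$. Equivariance of $\pi$ now gives
$t_{\psi,b}=t_{\tau,c}\circ\pi=t_{\varphi,b}$.
\end{proof}

\subsection{Stable languages are enumerable}

The \emph{language} of a homeomorphism $S\in\sH$ with respect to a coloring
$f:K\to A$ is the set of finite words
\[
L(S,f)=\{f(x)f(Sx)\cdots f(S^{m}x)\,:\,x\in K,\ m\geq0\}.
\]
A set of words is \emph{recursively enumerable} (RE) if some program lists its
elements. A sequence $a_{1},a_{2},\ldots$ is \emph{computable} if some program
outputs $a_{n}$ on input $n$, for every $n$.

\begin{prop}\label{pro:nowhere-dense}
Let $f:K\to A$ be a coloring and let $L$ be a set of words that is not RE. Then
\[
E(f,L)=\{\varphi\in\sH(d)\,:\,L(\varphi^{e_{1}},f)=L\}
\]
is nowhere dense.
\end{prop}

\begin{proof}
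By \eqref{eq:local}, whether a given word lies in $L(\varphi^{e_{1}},f)$ is a clopen
condition on $\varphi$, so $E(f,L)$ is closed. Suppose it has an interior point
$\varphi$. Choose $b:K\to B$ so fine that $U(\varphi,b)\subseteq E(f,L)$ and
$f=\rho\circ b$ for some $\rho:B\to A$. Let $T=t_{\varphi,b}(K)$. We show how to
list $L$ from the finite data $T,\rho$.

For a word $w=w_{0}\cdots w_{m}$ over $A$, let $Y_{w}$ be the possibly empty SFT of
all $y\in B^{\Z^{d}}$ such that
\begin{equation}\label{eq:rules}
(y_{u},y_{u+e_{1}},\ldots,y_{u+e_{d}})\in T
\quad\text{and}\quad
\rho(y_{u})\rho(y_{u+e_{1}})\cdots\rho(y_{u+me_{1}})\neq w
\end{equation}
for every $u\in\Z^{d}$. Color $B^{\Z^{d}}$ by $c(y)=y_{0}$. We claim that
\[
w\notin L\iff\text{every }t\in T\text{ is the tile of a point of }Y_{w}.
\]
If $w\notin L=L(\varphi^{e_{1}},f)$, then the $b$-itineraries of $\varphi$ lie in
$Y_{w}$, and they supply every tile in $T$. Conversely, if the set of tiles of
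$Y_{w}$ is $T$, then lemma \ref{lem:realize} gives $\psi\in U(\varphi,b)$ and
$\pi:K\to Y_{w}$ with $b(\psi^{u}x)=(\pi x)_{u}$ for all $x$ and $u$. By
\eqref{eq:rules}, $w\notin L(\psi^{e_{1}},f)=L$.

By the claim and compactness, $w\in L$ if and only if there are $t\in T$ and
$n\geq1$ such that no $y\in B^{\Z^{d}}$ with tile $t$ satisfies \eqref{eq:rules} for
all $u\in\{-n,\ldots,n\}^{d}$. For given $w,t,n$ this involves finitely many
coordinates of $y$, and can be checked by exhaustion. Running through all triples
$(w,t,n)$ therefore lists $L$, a contradiction.
\end{proof}

\section{\label{sec:STRP}Failure of the strong Rohlin property}

From now on $d\geq2$. The second dimension will serve as the time axis of a
computation.

\subsection{Construction of the SFT $X$}

\begin{lem}\label{lem:hanf}
There are an SFT $X\subseteq A^{\Z^{d}}$ and a symbol $*\in A$ such that some
$z\in X$ has $z_{0}=*$, and for every such $z$ the sequence
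$z_{e_{1}},z_{2e_{1}},\ldots$ is not computable.
\end{lem}

\begin{proof}
Let $P_{1},P_{2},\ldots$ be a standard list of all programs. We describe a
deterministic Turing machine $M$ with a single tape indexed by $\Z$. It is started
on
\begin{equation}\label{eq:start}
\cdots\;\flat\;\flat\;{*}\;\omega_{1}\;\omega_{2}\;\cdots
\end{equation}
where $\flat$ is the blank, each $\omega_{n}$ is $0$ or $1$, and $*$ stands for the
head, in its initial state, over the blank cell $0$. For $k=1,2,\ldots$ the machine
runs each $P_{n}$ with $n\leq k$ for $k$ steps on input $n$, and halts if one of
them outputs the corresponding $\omega_{n}$. If $\omega$ is computable, then it is
computed by some $P_{n}$, and so $M$ halts. But $M$ runs forever if we take
$\omega_{n}=1$ when $P_{n}$ outputs $0$ on input $n$, and $\omega_{n}=0$ otherwise.

We may assume that $M$ never returns to its initial state, and that each step
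overwrites the scanned cell with a symbol other than $\flat,0,1$ (give these three
symbols duplicates, to be written in their place). Let $\Sigma$ consist of the tape
symbols and the pairs (state, tape symbol), a pair marking the position of the head.
The head moves at most one cell per step, so there is a map $F:\Sigma^{3}\to\Sigma$
giving the next content of a cell from the present contents of that cell and its two
neighbors. Let $A=\Sigma\cup\{\diamond\}$, where $\diamond$ is a new symbol, and let
$X$ be the set of $z\in A^{\Z^{d}}$ that obey the following rules at every $u$:
\begin{enumerate}
\item[(a)] If $z_{u}\in\{\flat,*\}$ then $z_{u-e_{1}}=\flat$. If
$z_{u}\in\{*,0,1\}$ then $z_{u+e_{1}}\in\{0,1\}$.
\item[(b)] If $z_{u-e_{1}},z_{u},z_{u+e_{1}}\in\Sigma$ then
$z_{u+e_{2}}=F(z_{u-e_{1}},z_{u},z_{u+e_{1}})$.
\item[(c)] $z_{u}$ is not a pair containing the halting state.
\end{enumerate}

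Suppose $z\in X$ and $z_{0}=*$. By (a), the row $\Z e_{1}$ has the form
\eqref{eq:start} with $\omega_{n}=z_{ne_{1}}$. By (b), the rows
$\Z e_{1}+ke_{2}$, $k\geq0$, record the run of $M$ on $\omega$. By (c) this run does
not halt, so $\omega$ is not computable.

To produce such a $z$, take a run of $M$ that does not halt. For
$u=(u_{1},\ldots,u_{d})$ let $z_{u}$ be the content of cell $u_{1}$ at time $u_{2}$
if $u_{2}\geq0$, and $\diamond$ if $u_{2}<0$. Rules (b) and (c) hold, and so does (a)
at time $0$. At any later time the cells visited so far form an interval that
contains none of $\flat,*,0,1$, with only $\flat$'s to its left and only $0$'s and
$1$'s to its right. So (a) holds then too.
\end{proof}

\subsection{Proof of the theorems}

Fix $X$, $A$ and $*$ as above.

\begin{prop}\label{pro:dense-open}
There is a dense open set $\sO\subseteq\sH(d)$ such that every $\varphi\in\sO$ admits
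a coloring $f:K\to A$ for which $L(\varphi^{e_{1}},f)$ is not RE.
\end{prop}

\begin{proof}
Let $\sO$ be the set of actions $\varphi$ admitting a coloring $f:K\to A$ such that
$*\in f(K)$ and all $f$-itineraries lie in $X$. The first condition does not involve
$\varphi$. The second depends only on the four functions $f\circ\varphi^{u}$,
$u\in\{0,\pm e_{1},e_{2}\}$. So $\sO$ is open by \eqref{eq:local}.

For density, given $\varphi$ and $b$, apply lemma \ref{lem:realize} to the product
system $(K\times X,\varphi\times\sigma)$ with the coloring $c(x,z)=b(x)$. We obtain
$\psi\in U(\varphi,b)$ that factors onto $K\times X$, and hence has a factor map
$\pi$ onto $X$. The coloring $f(x)=(\pi x)_{0}$ shows that $\psi\in\sO$.

Finally, let $f$ witness that $\varphi\in\sO$, and suppose that
$L=L(\varphi^{e_{1}},f)$ is RE. The one-letter word $*$ is in $L$, and every word of
$L$ extends within $L$ by a letter on the right. So we can compute a sequence
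$a_{1},a_{2},\ldots$ with ${*}a_{1}\cdots a_{n}\in L$ for all $n$: at each stage,
list $L$ until a one-letter extension of the current word appears. By compactness
there is an $x\in K$ with $f(x)=*$ and $f(\varphi^{ne_{1}}x)=a_{n}$ for all
$n\geq1$. Its itinerary lies in $X$, contradicting lemma \ref{lem:hanf}.
\end{proof}

\begin{proof}[Proof of theorems \ref{thm:generator} and \ref{thm:main}]
Fix $S\in\sH$. Since $K$ has countably many clopen sets, there are countably many
colorings $g:K\to A$. Let $\mathcal{L}$ be the countable family of those languages
$L(S,g)$ that are not RE.

Suppose $\pi:(K,S)\to(K,\varphi^{e_{1}})$ is a factor map. If $\varphi\in\sO$ and
$f$ is as in proposition \ref{pro:dense-open}, then
$L(\varphi^{e_{1}},f)=L(S,f\circ\pi)$ belongs to $\mathcal{L}$. So in any case
$\varphi$ lies in
\[
\bigl(\sH(d)\setminus\sO\bigr)\;\cup\;\bigcup_{f:K\to A}\;
\bigcup_{L\in\mathcal{L}}E(f,L),
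\]
where $f$ ranges over colorings. By propositions \ref{pro:dense-open} and
\ref{pro:nowhere-dense} this is a countable union of nowhere dense sets, which proves
theorem \ref{thm:generator}. If $\varphi$ is isomorphic to $\theta$ then
$(K,\varphi^{e_{1}})$ is a factor of $(K,\theta^{e_{1}})$, so theorem \ref{thm:main}
follows.
\end{proof}

\section{\label{sec:problems}Two problems}

The actions produced by lemma \ref{lem:realize} are never minimal, so our argument
does not settle the following question of Doucha, Melleray and Tsankov \cite{DMT25}.

\begin{problem*}
For $d\geq2$, does the space of minimal $\Z^{d}$-actions on $K$ have a residual
isomorphism class?
\end{problem*}

The proof above avoids the passage from Hanf's theorem to Myers'. We do not know
whether that passage is possible for other groups in general.

\begin{problem*}
Let $G$ be a finitely generated group with solvable word problem, and suppose that
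some $G$-SFT has a nonempty cylinder set without computable points. Must there be a
nonempty $G$-SFT with no computable points at all?
\end{problem*}

\end{document}
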